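\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\FSym}{\mathbf{FSym}}
\newcommand{\Baxter}{\mathbf{Baxter}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hopf}{\mathbf{H}}
\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\EqS}{\equiv_{\mathrm{S}}}
\newcommand{\EqCoS}{\equiv_{\mathrm{S}^\#}}
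\newcommand{\EqB}{\equiv_{\mathrm{B}}}

\title{Pivots and self-duality for Hopf algebras of plactic-like monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Every plactic-like monoid defines a Hopf subalgebra of $\FQSym$. Giraudo proved that this Hopf algebra is free, cofree and self-dual when equivalent words end with the same letter, as in the Baxter monoid. We reach the same conclusion when last letters are preserved only between certain immobile letters, called pivots. This gives self-dual Hopf algebras from monoids that preserve neither the first nor the last letter. We then measure how far criteria of this kind can go. Call a congruence hereditary if all its plactic-like refinements give self-dual Hopf algebras. There are exactly $2^{\aleph_0}$ maximal hereditary congruences, and exactly two of them contain the Baxter congruence.

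\medskip\noindent
\textbf{R\'esum\'e.} Nous affaiblissons l'hypoth\`ese du crit\`ere d'autodualit\'e de Giraudo et construisons des alg\`ebres de Hopf autoduales \`a partir de mono\"ides qui ne conservent ni la premi\`ere ni la derni\`ere lettre. Il existe exactement $2^{\aleph_0}$ congruences h\'er\'editaires maximales, et exactement deux d'entre elles contiennent la congruence de Baxter.
\end{abstract}

\section{Introduction}

Several Hopf subalgebras of the Malvenuto-Reutenauer Hopf algebra $\FQSym$~\cite{MR95,DHT02} are obtained by summing permutations over the classes of a congruence. The plactic congruence gives the algebra $\FSym$ of standard tableaux~\cite{PR95}, the sylvester congruence gives the algebra $\PBT$ of binary trees~\cite{LR98,HNT05}, and the Baxter congruence gives the algebra $\Baxter$ of pairs of twin binary trees~\cite{Rea05,Gir11,Gir12}. Hivert and Nzeutchap~\cite{HN07} isolated the properties that make this construction work, and we call \emph{plactic-like} a congruence having them. The resulting Hopf algebras do not all behave like $\FQSym$: the algebras $\PBT$ and $\Baxter$ are self-dual, but $\FSym$ is not.

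To our knowledge, the only general criterion for self-duality in this setting is that of Giraudo (\cite[Proposition~6.7]{Gir11} and \cite[Proposition~6.14]{Gir12}), which rests on Foissy's bidendriform bialgebras~\cite{Foi07}. If equivalent words always have the same last letter, then the Hopf algebra is free, cofree and self-dual, and its primitive Lie algebra is free. By symmetry, the first letter works as well. One may ask whether these two cases, together with the polynomial algebra in one variable, are the only self-dual ones, or at least whether some other list of invariants completes the picture. We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item The four conclusions hold as soon as the congruence respects a \emph{pivot rule} (Theorem~\ref{thm:pivot}). The last letter hypothesis is the case of the empty rule.
\item There are $2^{\aleph_0}$ pairwise non-isomorphic self-dual Hopf algebras whose congruences preserve neither the first nor the last letter. One of these congruences is defined by two relations on permutations (Corollary~\ref{cor:examples}).
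\item Say that a plactic-like congruence is \emph{hereditary} if all its plactic-like refinements give self-dual Hopf algebras. Giraudo's criterion says that the sylvester congruence is hereditary. There are exactly $2^{\aleph_0}$ maximal hereditary congruences (Theorem~\ref{thm:continuum}). The sylvester congruence and its mirror image are two of them, and the only two that contain the Baxter congruence (Theorem~\ref{thm:baxter}). Hence no countable list of invariants accounts for self-duality (Corollary~\ref{cor:statistics}).
\end{enumerate}
Our proof of (1) does not use bidendriform structures, which are not available here (Remark~\ref{rem:dendriform}). It adapts the classical leading term proof that $\FQSym$ is free~\cite{PR95,DHT02}, and then applies structure theorems of Loday and Ronco~\cite{LR06} and of Foissy~\cite{Foi12}. Exchanges controlled by a distinguished intermediate letter already occur in the permutree congruences of Pilaud and Pons~\cite{PP18}. There the distinguished letters are part of the data, whereas here they must be recognized from the permutation itself.

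Section~\ref{sec:prelim} fixes the notation and collects what holds for all plactic-like congruences. Section~\ref{sec:pivot} proves the pivot criterion. In Section~\ref{sec:marker}, we define the marker monoids and show that they satisfy it. Section~\ref{sec:obstruction} gives an obstruction to being hereditary. Section~\ref{sec:maximal} combines these tools to study the maximal hereditary congruences.

\section{Preliminaries} \label{sec:prelim}

\subsection{Words and permutations}

Letters are positive integers and, unless otherwise stated, \emph{words have no repeated letter}. A \emph{subword} is a subsequence and a \emph{factor} is a contiguous subword. We write $u_{|I}$ for the restriction of $u$ to a set $I$ of letters, $\std(u)$ for the permutation order-isomorphic to $u$, and $\Perm_n$ for the set of permutations of size $n$. A \emph{copy} of a permutation $\sigma$ is a word $u$ with $\std(u) = \sigma$. An \emph{occurrence} of $\sigma$ in a word is a subword that is a copy of $\sigma$. An \emph{arrangement} of a set is a word using each of its letters once.

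We write $u < v$ if every letter of $u$ is smaller than every letter of $v$. The permutation $\sigma \oplus \nu$ (resp. $\sigma \ominus \nu$) is the concatenation $uv$ of a copy $u$ of $\sigma$ and a copy $v$ of $\nu$ with $u < v$ (resp. $u > v$). A letter is \emph{intermediate} for two letters if its value lies strictly between theirs.

\subsection{Plactic-like congruences}

A congruence of the free monoid is \emph{plactic-like} if it is compatible with destandardization and with restriction to alphabet intervals (see \cite[Section~3.1]{Gir11}). Such a congruence is determined by its restriction to words without repetition. The restrictions that arise are exactly the equivalence relations $\equiv$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $u \equiv v$ iff $u$ and $v$ have the same letters and $\std(u) \equiv \std(v)$;
\item $u \equiv v$ implies $xuy \equiv xvy$;
\item $u \equiv v$ implies $u_{|I} \equiv v_{|I}$ for every interval $I$.
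\end{enumerate}
Indeed, such a relation extends to arbitrary words by requiring equal evaluations and equivalent standardizations. Intersections of plactic-like congruences, and transitive closures of their unions, are plactic-like (see also~\cite{Pri13}).

The \emph{sylvester congruence} $\EqS$ is generated by the exchanges of two adjacent letters having an intermediate letter on their right. Its mirror image $\EqCoS$ asks for an intermediate letter on their left, and the \emph{Baxter congruence} $\EqB$ asks for one on each side. Two permutations are $\EqS$-equivalent iff they have the same binary search tree~\cite{HNT05}, that is, iff their restrictions to each interval end with the same letter. By (C3), a plactic-like congruence therefore preserves the last letter iff it is contained in $\EqS$.

We also need the \emph{$n$-recoil congruence} $\approx_n$ of Novelli, Reutenauer and Thibon~\cite{NRT11}. Two permutations of the same size are $\approx_n$-equivalent if any two letters differing by less than $n$ appear in the same order in both. It is plactic-like, and it is the equality on $\Perm_n$.

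\subsection{The associated Hopf algebras}

The ground field has characteristic zero, and duals and isomorphisms are graded. For a plactic-like congruence $\equiv$, the sums of the fundamental basis elements $\F_\sigma$ over the classes span a Hopf subalgebra $\Hopf_\equiv$ of $\FQSym$ (\cite{HN07}, see \cite[Theorem~6.1]{Gir11}). Its dual $\Hopf_\equiv^\star$ has a basis indexed by the classes. Denoting by $\G_\sigma$ the basis element of the class of $\sigma$, we have
\begin{equation} \label{eq:product}
\G_\sigma \cdot \G_\nu = \sum_{\substack{uv \in \Perm_{|\sigma| + |\nu|} \\ \std(u) = \sigma,\ \std(v) = \nu}} \G_{uv},
\qquad
\Delta(\G_\sigma) = \sum_{0 \leq i \leq |\sigma|} \G_{\sigma_{|[1,i]}} \otimes \G_{\std(\sigma_{|[i+1,|\sigma|]})}.
\end{equation}

We use two published results. First, consider a connected bialgebra in the unital infinitesimal sense, that is, one satisfying
\begin{equation} \label{eq:infinitesimal}
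\Delta(xy) = (x \otimes 1)\Delta(y) + \Delta(x)(1 \otimes y) - x \otimes y.
\end{equation}
It is isomorphic to the tensor algebra on its primitive elements, with the deconcatenation coproduct \cite[Theorem~2.6]{LR06}. Second, a graded connected Hopf algebra with finite-dimensional components that is free and cofree is self-dual, and its primitive Lie algebra is free \cite[Corollaries~5 and~12]{Foi12}.

\begin{Lemma} \label{lem:general}
Let $\equiv$ be plactic-like. Then $\Hopf_\equiv$ is free. Moreover, the following are equivalent: $\Hopf_\equiv^\star$ is a free algebra; $\Hopf_\equiv$ is cofree; $\Hopf_\equiv$ is self-dual. When they hold, the primitive Lie algebra of $\Hopf_\equiv$ is free.
\end{Lemma}

\begin{proof}
By (C2), the operation $\oplus$ induces an associative product on $\Hopf_\equiv^\star$. By~\eqref{eq:product}, this product and $\Delta$ satisfy~\eqref{eq:infinitesimal}. So $\Hopf_\equiv^\star$ is cofree and $\Hopf_\equiv$ is free. The first two conditions are dual to each other. By Foissy's results, they imply the third one and the assertion on the Lie algebra. Conversely, if $\Hopf_\equiv$ is self-dual, then $\Hopf_\equiv^\star$ is free because $\Hopf_\equiv$ is.
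\end{proof}

\begin{Definition}
A plactic-like congruence is \emph{self-dual} if it satisfies the conditions of Lemma~\ref{lem:general}. It is \emph{hereditary} if every plactic-like congruence contained in it is self-dual.
\end{Definition}

Reversing all words replaces $\Hopf_\equiv^\star$ by its opposite algebra, so both notions are invariant under mirror image. The plactic congruence is not self-dual. Indeed, the relations $132 \equiv 312$ and $213 \equiv 231$ give $\G_1 \cdot \G_{12} = \G_{12} \cdot \G_1$, although $\G_{12}$ is not a multiple of $\G_1 \cdot \G_1$.

\section{The pivot criterion} \label{sec:pivot}

\subsection{Definition and statement}

\begin{Definition} \label{def:pivot}
A \emph{pivot rule} selects in each word $w$ a set $\piv(w)$ of letters, compatibly with standardization, in such a way that:
\begin{enumerate}[label=(P\arabic*)]
\item $\piv(u) \cup \piv(v) \subseteq \piv(uv)$ for every word $uv$;
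\item this inclusion is an equality when $u < v$.
\end{enumerate}
A congruence \emph{respects} this rule if any two equivalent permutations satisfy:
\begin{enumerate}[label=(R\arabic*)]
\item they have the same pivots;
\item each pivot has the same set of letters on its left in both;
\item their restrictions to any interval containing no pivot end with the same letter.
\end{enumerate}
\end{Definition}

A plactic-like congruence respects the rule $\piv(w) := \emptyset$ iff it preserves the last letter. Say that a nonempty class is \emph{connected} if it contains no permutation $\sigma \oplus \nu$ with $\sigma$ and $\nu$ nonempty.

\begin{Theorem} \label{thm:pivot}
Let $\equiv$ be a plactic-like congruence respecting a pivot rule. Then $\Hopf_\equiv^\star$ is freely generated by the basis elements of the connected classes. Consequently, $\Hopf_\equiv$ is free, cofree and self-dual, and its primitive Lie algebra is free. Moreover, $\equiv$ is hereditary.
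\end{Theorem}

\subsection{Triangularity of the product}

Fix $\equiv$ and $\piv$ as in the theorem, and let $w \in \Perm_n$. Denote by $p(w)$ the number of pivots of $w$, and by $q(w)$ the number of its inversions involving at least one pivot. If $r \in [1,n]$ is not a pivot, let $I_r$ be the largest interval of $[1,n]$ with maximum $r$ that contains no pivot, and let $\ell_r(w)$ be the last letter of $w_{|I_r}$. If $r$ is a pivot, set $I_r := \emptyset$ and $\ell_r(w) := 0$. The \emph{height} of $w$ is
\begin{equation}
h(w) := \bigl(p(w),\ q(w),\ -\ell_n(w),\ \dots,\ -\ell_1(w)\bigr).
\end{equation}
Heights are compared lexicographically. By (R1), (R2) and (R3), the height is constant on classes.

\begin{Lemma} \label{lem:height}
Let $w = uv \in \Perm_n$ and $w_0 := \std(u) \oplus \std(v)$. If $w \neq w_0$, then $h(w) > h(w_0)$.
\end{Lemma}

\begin{proof}
By (P1) and (P2), we have $p(w) \geq p(w_0)$. We may assume equality. Then the pivots of $w$ are those of $u$ and $v$, and they occupy the same positions in $w$ and in $w_0$. Call an inversion of $w$ \emph{crossing} if it has one letter in $u$ and one in $v$. Then $q(w) - q(w_0)$ is the number of crossing inversions involving a pivot. We may assume that this number is zero.

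Let $i := |u|$, $m := \min v$ and $M := \max u$. Since $w \neq w_0$, we have $m \leq i < M$. Each letter of $[m,M]$ forms a crossing inversion with $m$ or with $M$, so $[m,M]$ contains no pivot of $w$. Each letter outside $[m,M]$ occupies the same position in $w$ and in $w_0$. Hence $w$ and $w_0$ have the same pivots, and the same intervals $I_r$.

Let $r \geq M$. If $M \notin I_r$, then $w$ and $w_0$ have the same restriction to $I_r$, so $\ell_r(w) = \ell_r(w_0)$. Otherwise, $I_r$ contains $[m,M]$. In both $w$ and $w_0$, the letters of $I_r$ located after position $i$ are then the $r - i \geq 1$ smallest letters located after position $i$. So $\ell_r(w)$ and $\ell_r(w_0)$ occupy the same position. If $\ell_r(w)$ is the $j$-th smallest letter of $v$, then
\[
\ell_r(w) = j + \#\{\text{letters of $u$ smaller than } \ell_r(w)\} \leq j + i = \ell_r(w_0).
\]
For $r = M$ the inequality is strict, because $M$ is a letter of $u$ greater than $\ell_M(w)$. This proves $h(w) > h(w_0)$.
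\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Every class is a $\oplus$-product of connected classes, and this factorization is unique. Indeed, suppose that $\sigma \oplus \nu \equiv \sigma' \oplus \nu'$, where the classes of $\sigma$ and $\sigma'$ are connected and $|\sigma| \leq |\sigma'|$. Restricting to $[1, |\sigma'|]$ gives $\sigma' \equiv \sigma \oplus \pi$ for some $\pi$, which must be empty. Then $\sigma \equiv \sigma'$, and $\nu \equiv \nu'$ by (C3).

By Lemma~\ref{lem:height}, for nonempty $\sigma$ and $\nu$ we have
\[
\G_{\sigma \oplus \nu} = \G_\sigma \cdot \G_\nu - (\text{a sum of basis elements of greater height}).
\]
By induction on the degree, and by descending induction on the height in each degree, the connected classes generate $\Hopf_\equiv^\star$. By unique factorization, the number of monomials of degree $n$ in these generators is the number of classes in $\Perm_n$. So they generate freely, and Lemma~\ref{lem:general} applies. Finally, any congruence contained in $\equiv$ respects the same pivot rule.
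\end{proof}

\begin{Remark} \label{rem:dendriform}
Giraudo's proposition also says that $\Hopf_\equiv$ is a bidendriform sub-bialgebra of $\FQSym$. This conclusion cannot be extended. The dendriform subalgebra generated by $\F_1$ is $\PBT$~\cite{LR98,HNT05}. So if $\Hopf_\equiv$ is stable under the two dendriform products, it contains $\PBT$, and $\equiv$ preserves the last letter.
\end{Remark}

\section{The marker monoids} \label{sec:marker}

\subsection{Walls and markers}

For $k \geq 1$, the \emph{wall} $\alpha_k$ is the permutation of size $2k+5$ given by
\begin{equation}
\alpha_k := 2\,3\,5\,1 \cdot \prod_{i=2}^{k} (2i+3)\,(2i) \cdot (2k+4)\,(2k+5)\,(2k+2),
\end{equation}
where the product is concatenation. For example, $\alpha_1 = 2351674$ and $\alpha_2 = 235174896$. This is the antichain of Atkinson, Murphy and Ru\v{s}kuc~\cite{AMR02}. The proof of (i) below is Klazar's~\cite{Kla04}.

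\begin{Lemma} \label{lem:walls}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\alpha_k$ occurs in $\alpha_l$, then $k = l$.
\item If $u < v$ or $u > v$, then every occurrence of a wall in $uv$ lies in $u$ or in $v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The inversion graph of $\alpha_k$ is the path $1, 5, 4, 7, 6, \dots, 2k+3, 2k+2$, with two leaves attached to each end. It is a tree with exactly two vertices of degree three, at distance $2k$. An occurrence gives an induced subtree, which proves (i). If (ii) failed, the inversion graph of a wall would be disconnected or would have a spanning complete bipartite subgraph. This is impossible for a tree that is not a star.
\end{proof}

A \emph{type} is a pair $(j,e) \in \N \times \{0,1,2\}$, where $0 \in \N$. Each type has a \emph{left wall} $\lambda$, a \emph{central wall} $\kappa$ and a \emph{right wall} $\rho$, given by
\[
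\begin{array}{c|ccc}
\text{type} & \lambda & \kappa & \rho \\ \hline
(j,0) & \alpha_{9j+3} & \alpha_{9j+1} & \alpha_{9j+8} \\
(j,1) & \alpha_{9j+4} & \alpha_{9j+5} & \alpha_{9j+6} \\
(j,2) & \alpha_{9j+2} & \alpha_{9j+9} & \alpha_{9j+7}
\end{array}
\]
No wall is used twice. A \emph{marker} of type $(j,e)$ is a copy of
\begin{equation}
\lambda \ominus \lambda \ominus \lambda \ominus \lambda \ominus \kappa \ominus \rho \ominus \rho \ominus \rho \ominus \rho .
\end{equation}
Its length is $N_j := 162j + 135$, which does not depend on $e$. Its nine displayed factors are its \emph{bricks}, and the middle one is its \emph{core}. By Lemma~\ref{lem:walls}, the only occurrences of walls in a marker are its bricks.

\subsection{Definition and first properties}

Let $T$ be a nonempty set of types. A \emph{$T$-marker} is a marker whose type is in $T$. A \emph{$T$-wall} is any of the three walls of a type in $T$.

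\begin{Definition}
The \emph{marker congruence} $\equiv_T$ is generated by the \emph{right moves} and the \emph{left moves}
\begin{align}
x\, a c\, v\, U\, y &\ \leftrightarrow\ x\, c a\, v\, U\, y
&& \text{if every occurrence of a $T$-wall in $vU$ lies in $U$,} \\
x\, U\, v\, a c\, y &\ \leftrightarrow\ x\, U\, v\, c a\, y
&& \text{if every occurrence of a $T$-wall in $Uv$ lies in $U$,}
\end{align}
where $x, v, y$ are words, $a, c$ are letters, and $U$ is a $T$-marker with $a < U < c$. We say that such a move \emph{uses} $U$.
\end{Definition}

\begin{Proposition} \label{prop:plactic}
The congruence $\equiv_T$ is plactic-like. It preserves neither the first nor the last letter.
\end{Proposition}

\begin{proof}
Conditions (C1) and (C2) are clear. Restrict a move to an interval $I$. If $I$ misses $a$ or $c$, the two sides become equal. Otherwise $I$ contains all the letters of $U$, and we obtain a move with $v$ replaced by $v_{|I}$. This gives (C3). For the last assertion, take $x$, $v$ and $y$ empty.
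\end{proof}

\subsection{Immobility of the cores}

A move using one marker can damage the end of another marker. The next lemma shows that the damage never reaches the core.

\begin{Lemma} \label{lem:core}
Let $w$ be a word having a $T$-marker as a factor. In any sequence of moves starting from $w$, no move involves a position of the core of this marker.
\end{Lemma}

\begin{proof}
Take a counterexample $w_0, w_1, \dots, w_r$ with $r$ minimal over all words and all markers. Its last move involves the core $K$ of a $T$-marker $U$ that is a factor of $w_0$.

Call \emph{fixed cores} the cores of all the $T$-markers that are factors of at least one of $w_0, \dots, w_{r-1}$. Moves are reversible, so by minimality none of the first $r-1$ moves involves a fixed core. Each fixed core is thus a factor of all of $w_0, \dots, w_{r-1}$, at the same positions. Each of the $r$ moves uses a marker whose core is a fixed core. We make two observations.

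\smallskip
(a) \emph{Let $U'$ be a $T$-marker that is a factor of some $w_i$ with $i < r$. A fixed core other than that of $U'$ is not contained in $U'$, and it meets $U'$ at most in its first or last brick.} Indeed, the core of $U'$ is the only occurrence of a central wall in $U'$. So the other fixed core contains a position outside $U'$. If it also met one of the seven inner bricks, it would properly contain the first or the last brick, against Lemma~\ref{lem:walls}(i). In particular, fixed cores are pairwise disjoint.

\smallskip
(b) \emph{For a right (resp. left) move of the sequence, the core of the marker $U'$ used is the nearest fixed core lying entirely to the right (resp. left) of the exchanged pair.} Indeed, a nearer one would be an occurrence of a $T$-wall in $vU'$ (resp. $U'v$). It would then lie in $U'$, against (a).

\smallskip
Suppose that the last move is a right move, the other case being symmetric. Write it as $x\,ac\,v\,U'y \leftrightarrow x\,ca\,v\,U'y$, and let $K'$ be the core of $U'$. The exchanged pair meets $K$. By (a), every fixed core to the right of $K$ begins after the three bricks that follow $K$ in $w_0$, hence after this pair. By (b), $K'$ is the fixed core that comes next after $K$.

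Let $D$ be the set of positions between $K$ and $K'$. In $w_0$, the set $D$ contains three bricks of $U$. They are copies of a right wall $\rho$, they are smaller than $K$, and each is greater than the next. Each of the first $r-1$ moves acts inside $D$ or outside $D$. By (b), a move inside $D$ uses a marker with core $K$ or $K'$.

A move of the first kind exchanges a letter smaller than $K$ with a letter greater than $K$. So it never exchanges two letters of one of our three bricks. A move of the second kind can exchange two letters of such a brick only if $\min K'$ is intermediate for them. This can happen for at most one of the three bricks. Therefore $w_{r-1}$ contains two disjoint occurrences of $\rho$ in the positions of $D$.

At most one position of $D$ belongs to the pair exchanged by the last move, and the others lie in the part of $vU'$ that precedes $K'$. This part thus contains an occurrence of the $T$-wall $\rho$. By the definition of a right move, this occurrence lies in $U'$, so it is one of the first four bricks of $U'$. This is a contradiction, since a right wall is never a left wall.
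\end{proof}

\subsection{Self-duality}

Let $\piv_T(w)$ be the set of letters that belong to the core of a $T$-marker which is a factor of some word $w' \equiv_T w$.

\begin{Theorem} \label{thm:marker}
The map $\piv_T$ is a pivot rule, and $\equiv_T$ respects it. Hence $\equiv_T$ is hereditary.
\end{Theorem}

\begin{proof}
Compatibility with standardization and (P1) follow from (C1) and (C2). Condition (R1) holds by definition. By Lemma~\ref{lem:core}, no move within a class involves a pivot, which gives (R2). Every move exchanges two letters having an intermediate pivot. So it does not change the restriction to an interval without pivots, which gives (R3).

It remains to prove (P2). Let $u < v$, and let $U$ be a $T$-marker with core $K$ that is a factor of some $w' \equiv_T uv$. By Lemma~\ref{lem:core}, $K$ is a factor of $uv$, with the same letters on its left as in $w'$. By Lemma~\ref{lem:walls}(ii), $K$ lies in $u$ or in $v$.

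Suppose that $K$ lies in $u$. The letters of $U$ before $K$ are on the left of $K$ in $uv$, and the letters of $U$ after $K$ are smaller than $K$. So all of them belong to $u$. Thus $U$ is a factor of the restriction of $w'$ to the letters of $u$, which is equivalent to $u$ by (C3). Hence the letters of $K$ are pivots of $u$.

If $K$ lies in $v$, the letters of $U$ before $K$ are greater than $K$, and those after $K$ are on its right in $uv$. All of them belong to $v$, and we conclude in the same way.
\end{proof}

\begin{Corollary} \label{cor:examples}
For a nonempty set $J \subseteq \N$, let $\sim_J$ be the congruence generated by
\begin{equation}
a c\, U \sim_J c a\, U \qquad \text{and} \qquad U a c \sim_J U c a,
\end{equation}
where $U$ is a marker of type $(j,0)$ with $j \in J$, and $a < U < c$. Then $\sim_J$ is plactic-like and self-dual, and it preserves neither the first nor the last letter. The Hopf algebras $\Hopf_{\sim_J}$ have pairwise distinct Hilbert series.
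\end{Corollary}

\begin{proof}
The proof of Proposition~\ref{prop:plactic} applies to $\sim_J$. This congruence is contained in $\equiv_T$ for $T := J \times \{0\}$, so it is self-dual. Let $j$ be the least element of the symmetric difference of $J$ and $J'$, say $j \in J$, and let $n := N_j + 2$. On $\Perm_n$, the relation $\sim_{J'}$ is contained in $\sim_J$. Let $U$ be the marker of type $(j,0)$ on $[2, n-1]$. The permutation $U1n$ contains no marker of another type, so it is alone in its $\sim_{J'}$-class. It is not alone in its $\sim_J$-class. The dimensions in degree $n$ therefore differ.
\end{proof}

For $J = \{0\}$, the congruence is defined by two relations on $\Perm_{137}$. They are the Knuth relations with the middle letter replaced by a marker.

\section{An obstruction to heredity} \label{sec:obstruction}

We now lift to blocks of letters the commutation that prevents the plactic congruence from being self-dual.

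\begin{Definition}
A \emph{Knuth triple} for $\equiv$ consists of three distinct permutations $B_0, B_1, B_2$ of the same size $n$, each having the factor $1n$, such that:
\begin{enumerate}[label=(K\arabic*)]
\item $B_e \equiv B'_e$ for each $e$, where $B'_e$ is obtained from $B_e$ by exchanging $1$ and $n$;
\item $XZY \equiv ZXY$ and $YXZ \equiv YZX$ whenever $X < Y < Z$ are copies of $B_0, B_1, B_2$ in some order.
\end{enumerate}
\end{Definition}

\begin{Proposition} \label{prop:obstruction}
If a plactic-like congruence $\equiv$ has a Knuth triple of size $n$, then its intersection with $\approx_n$ is not self-dual. In particular, $\equiv$ is not hereditary.
\end{Proposition}

\begin{proof}
Let $\mathbf{D}$ be the dual Hopf algebra of this intersection. Since $\approx_n$ is the equality on $\Perm_n$, the three elements $p_e := \G_{B_e} - \G_{B'_e}$ of $\mathbf{D}_n$ are linearly independent. Let $W$ be their span.

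\smallskip
\emph{A relation in $\mathbf{D}$.} For a set $S$ of $n$ letters, let $p_e(S)$ be the formal difference of the copies of $B_e$ and $B'_e$ on $S$. If $S_1, \dots, S_k$ partition $[1, kn]$, the concatenation $p_{e_1}(S_1) \cdots p_{e_k}(S_k)$ is a signed sum of permutations, which we regard as an element of $\mathbf{D}$.

This element vanishes if some $S_i$ is not an interval. Indeed, the extreme letters of $S_i$ then differ by at least $n$. Exchanging them preserves the $\approx_n$-class, and it preserves the $\equiv$-class by (K1). So the terms cancel in pairs.

Write $p_e^{(h)} := p_e([(h-1)n+1, hn])$, and denote by brackets the commutators for concatenation. By (K1) and (K2), whenever $\{d,e,f\} = \{0,1,2\}$ we have
\begin{equation} \label{eq:knuth}
p_e^{(2)} \bigl[p_d^{(1)}, p_f^{(3)}\bigr] = 0 = \bigl[p_d^{(1)}, p_f^{(3)}\bigr] p_e^{(2)}
\end{equation}
in $\mathbf{D}$, since the letters that change their relative order differ by more than $n$.

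For each cyclic rotation $(d,e,f)$ of $(0,1,2)$, set $z_d := [p_e^{(1)}, p_f^{(2)}] \in \mathbf{D}_{2n}$. Expand $p_d \cdot z_d$ and $z_d \cdot p_d$ by~\eqref{eq:product}. Only the partitions into three intervals contribute, so
\[
p_d \cdot z_d - z_d \cdot p_d
= \bigl[p_d^{(1)}, [p_e^{(2)}, p_f^{(3)}]\bigr]
+ \bigl[p_d^{(2)}, [p_e^{(1)}, p_f^{(3)}]\bigr]
+ \bigl[p_d^{(3)}, [p_e^{(1)}, p_f^{(2)}]\bigr].
\]
The middle term vanishes by~\eqref{eq:knuth}. Sum over the three rotations, and reindex the last term as $[p_f^{(3)}, [p_d^{(1)}, p_e^{(2)}]]$. By the Jacobi identity, the total is the sum of the three elements $[p_e^{(2)}, [p_d^{(1)}, p_f^{(3)}]]$, which vanish by~\eqref{eq:knuth}. Hence
\begin{equation} \label{eq:relation}
\sum_{d} p_d \cdot z_d = \sum_{d} z_d \cdot p_d .
\end{equation}

\emph{This relation is impossible in a free algebra.} Suppose that $\mathbf{D}$ is free on homogeneous generators. Multiplication then identifies $\mathbf{D}_i \otimes \mathbf{D}_j$ with the span of the monomials of degree $i+j$ having a prefix of degree $i$. So the common value of the two sides of~\eqref{eq:relation} lies in $\mathbf{D}_n \otimes \mathbf{D}_n \otimes \mathbf{D}_n$. The left side shows that it lies in $W \otimes \mathbf{D}_n \otimes \mathbf{D}_n$, and the right side that it lies in $\mathbf{D}_n \otimes \mathbf{D}_n \otimes W$. As the $p_d$ are independent, each $z_d$ lies in both $\mathbf{D}_n \otimes W$ and $W \otimes \mathbf{D}_n$, hence in $W \otimes W$.

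In particular, $z_0$ is a linear combination of the products
\[
p_e \cdot p_f = p_e^{(1)} p_f^{(2)} + p_e^{(2)} p_f^{(1)}, \qquad e, f \in \{0,1,2\}.
\]
The eighteen elements $p_e^{(1)} p_f^{(2)}$ and $p_e^{(2)} p_f^{(1)}$ are linearly independent. Indeed, the permutations appearing in them are distinguished by their restrictions to $[1,n]$, to $[n+1,2n]$ and to $[n,n+1]$, which are invariants of $\approx_n$. In any combination of the products above, $p_1^{(1)} p_2^{(2)}$ and $p_1^{(2)} p_2^{(1)}$ thus have the same coefficient. In $z_0 = p_1^{(1)} p_2^{(2)} - p_2^{(2)} p_1^{(1)}$, their coefficients are $1$ and $0$. This is a contradiction.
\end{proof}

\section{Maximal hereditary congruences} \label{sec:maximal}

\subsection{Existence}

\begin{Lemma} \label{lem:zorn}
Every hereditary congruence is contained in a maximal one.
\end{Lemma}

\begin{proof}
Choose a minimal homogeneous generating set of $\Hopf_\equiv^\star$. This algebra is free iff, for every $n$, its dimension in degree $n$ equals the number of monomials of degree $n$ in the generators. For a given $n$, this condition depends only on the restriction of $\equiv$ to permutations of size at most $n$.

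Let $\equiv$ be a plactic-like congruence contained in the union of a chain of hereditary congruences. For each $n$, some member of the chain agrees with the union on permutations of size at most $n$. The intersection of $\equiv$ with this member is self-dual, and it agrees with $\equiv$ up to size $n$. So $\equiv$ is self-dual. The union is therefore hereditary, and Zorn's lemma applies.
\end{proof}

\subsection{Congruences containing the Baxter congruence}

\begin{Theorem} \label{thm:baxter}
A plactic-like congruence containing $\EqB$ is hereditary iff it preserves the first letter or preserves the last letter. Hence $\EqS$ and $\EqCoS$ are maximal hereditary congruences, and they are the only ones containing $\EqB$.
\end{Theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:pivot} and mirror symmetry. The second assertion follows from the first, since $\EqS$ and $\EqCoS$ contain $\EqB$ and are incomparable. So let $\equiv$ contain $\EqB$ and preserve neither letter. We construct a Knuth triple.

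\smallskip
\emph{Two basic relations.} Take $\sigma \equiv \nu$ of minimal size $s$ with different last letters. By (C3) and minimality, these letters are $1$ and $s$. Say that $\sigma$ ends with $s$. By minimality again, $\sigma_{|[1,s-1]}$ ends with $1$ and $\nu_{|[2,s]}$ ends with $s$. So $\sigma = u1s$ and $\nu = u's1$, with $u \equiv u'$ by (C3). Hence $u1s \equiv us1$. The same argument applies to first letters. We obtain permutations $U$ and $V$ such that
\begin{equation} \label{eq:UV}
u\,ac \equiv u\,ca \qquad \text{and} \qquad ac\,v \equiv ca\,v
\end{equation}
for all copies $u$ of $U$ and $v$ of $V$ with $a < u < c$ and $a < v < c$. By (C2), we may lengthen $U$ on the left and $V$ on the right, and so assume that both have the same size $m \geq 1$.

\smallskip
\emph{The blocks.} Let $k := 5m - 1$. For a suitable $n$, form a permutation
\[
B := \lambda\, V_k \cdots V_1 \cdot G\, 1\, n \cdot U_1 \cdots U_k\, \rho \ \in \Perm_n
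\]
as follows. The $U_i$ are copies of $U$ and the $V_i$ are copies of $V$. The word $\rho$ is an arrangement of letters $r_0, \dots, r_k$, the word $\lambda$ is an arrangement of letters $l_0, \dots, l_k$, and
\[
3 = r_0 < U_1 < r_1 < \dots < U_k < r_k = n-2,
\qquad
2 = l_0 < V_1 < l_1 < \dots < V_k < l_k = n-1 .
\]
The word $G$ contains an intermediate letter for any two letters of $U_1 \cdots U_k \rho$, and for any two letters of $\lambda V_k \cdots V_1$. Such a $B$ exists, since we can insert a new letter in each gap between $r_0$ and $r_k$.

Condition (K1) holds for $B$ because $\equiv$ contains $\EqB$. We shall show that the class of $B$ does not depend on $\rho$, and that $YXZ \equiv YZX$ for all copies $X < Y < Z$ of $B$. The mirror argument shows that the class does not depend on $\lambda$, and that $XZY \equiv ZXY$. Three different choices of $\rho$ then give a Knuth triple.

We give the letters of $Y$ the names they have in $B$, and write $Y = Q\, U_1 \cdots U_k\, \rho$. All the words considered below begin with $Q$. Take two adjacent letters after $Q$, not both in $X$ and not both in $Z$. Then $Q$ contains an intermediate letter for them. Since $\equiv$ contains $\EqB$, we get:
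\begin{itemize}
\item[(S)] two such letters can be exchanged whenever they have an intermediate letter on their right.
\end{itemize}

\emph{Claim.} Let $R \subseteq \{r_0, \dots, r_k\}$. Let $w$ be a word on the other $r_i$ and on letters of $X$ and $Z$, with no letter between $\min R$ and $\max R$. Then the words $Q\, U_1 \cdots U_k\, w\, \pi$, where $\pi$ is an arrangement of $R$, are all equivalent.

We show that two letters $a < c$ that are adjacent in $\pi$ can be exchanged, by induction on the number of their intermediate letters in $R$.

Suppose that there is none, and let $c = r_j$. Then $a < U_j < c$, and all the letters located between $U_j$ and the pair lie outside $[a,c]$. Use (S), with $a$ or $c$ as the intermediate letter, to bring $U_j$ next to the pair. Exchange the pair by~\eqref{eq:UV}, and move $U_j$ back.

If an intermediate letter of $R$ is on the right of the pair, apply (S). In the remaining case, let $b$ be the last intermediate letter in $\pi$. By (S), bring $b$ next to the pair. By induction, move $b$ past both $a$ and $c$. Now exchange the pair by (S), and move $b$ back in the same way. This proves the claim. With $w$ empty and $R$ full, it shows that the class of $B$ does not depend on $\rho$.

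\smallskip
\emph{Proof that $YXZ \equiv YZX$.} By the claim, we may assume that $X$ ends with its third largest letter and that $Z$ ends with its third smallest letter. It suffices to exchange $x$ and $z$ in any word $Y\, t\, xz\, t'$, where $t\,xz\,t'$ is a shuffle of $X$ and $Z$, $x$ is in $X$ and $z$ is in $Z$.

If $t'$ contains an intermediate letter for $x$ and $z$, apply (S). Otherwise the last letter of $X$ is at most $x$, and the last letter of $Z$ is at least $z$. So $t$ contains at most four intermediate letters for $x$ and $z$. Call them \emph{obstacles}.

We push some of the $r_i$ across $t$. At each stage the word is
\[
Q\, U_1 \cdots U_k\, w\, \pi\, t_1\, xz\, t',
\]
where $w$, $\pi$ and $R$ are as in the claim and $t_1$ is a suffix of $t$. Initially, $w$ is empty and $R$ has $5m$ letters. Let $b$ be the first letter of $t_1$.
\begin{itemize}
\item If $b$ is not an obstacle, then $x$ or $z$ is intermediate for $b$ and each letter of $R$. By (S), move $b$ to the end of $w$.
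\item If $b$ is an obstacle in $X$, let $R_0$ be the set of the $m$ smallest letters of $R$. Take each $y \in R \setminus R_0$ in turn. By the claim, rearrange the letters of $R$ that still precede $b$ so that they end with a copy of $U$ on $R_0$ followed by $y$. Exchange $y$ and $b$ by~\eqref{eq:UV}. When all these letters have passed $b$, append to $w$ the remaining arrangement of $R_0$ and then $b$, and replace $R$ by $R \setminus R_0$.
\item If $b$ is an obstacle in $Z$, do the same with the $m$ largest letters of $R$.
\end{itemize}
When $t_1$ is empty, $R$ still has at least $m$ letters. By the claim, we can make $\pi$ end with a copy of $U$, and then exchange $x$ and $z$ by~\eqref{eq:UV}. None of the previous steps depends on the relative order of $x$ and $z$, so we can undo them all. This proves $YXZ \equiv YZX$, and Proposition~\ref{prop:obstruction} completes the proof.
\end{proof}

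\subsection{A continuum of maximal congruences}

\begin{Lemma} \label{lem:three}
Let $j \in \N$. For $e \in \{0,1,2\}$, let $T_e$ be a set of types containing $(j,e)$ and no other type of the form $(j,e')$. Then no hereditary congruence contains all of $\equiv_{T_0}$, $\equiv_{T_1}$ and $\equiv_{T_2}$.
\end{Lemma}

\begin{proof}
Let $n := N_j + 2$ and $B_e := U_e 1 n$, where $U_e$ is the marker of type $(j,e)$ on $[2,n-1]$. By Lemma~\ref{lem:walls}, the only occurrences of walls in $B_e$ are the bricks of $U_e$. We show that $B_0, B_1, B_2$ form a Knuth triple for any plactic-like congruence containing the three marker congruences. Condition (K1) is a left move.

Let $X < Y < Z$ be as in (K2). Let $Y$ be the copy of $B_e$, and let $U$ be its marker. Then $X$ and $Z$ contain no $T_e$-wall.

To go from $XZY$ to $ZXY$, move the letters of $Z$ to the left one at a time, starting with the first. Each step exchanges $x$ and $z$ in a word $Z_1 X_1\, xz\, X_2 Z_2\, Y$, where $X = X_1 x X_2$ and $Z = Z_1 z Z_2$. We have $X_2 < Z_2 U$ and $Z_2 > U$. By Lemma~\ref{lem:walls}(ii), every occurrence of a $T_e$-wall in $X_2 Z_2 U$ lies in $U$. So this step is a right move of $\equiv_{T_e}$.

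To go from $YXZ$ to $YZX$, move the letters of $X$ to the right one at a time, starting with the last. Each step exchanges $x$ and $z$ in a word $Y X_1 Z_1\, xz\, Z_2 X_2$. We have $YX_1 < Z_1$ and $Y > X_1$, so every occurrence of a $T_e$-wall in $Y X_1 Z_1$ lies in $U$. This step is a left move of $\equiv_{T_e}$. Proposition~\ref{prop:obstruction} now applies.
\end{proof}

\begin{Theorem} \label{thm:continuum}
There is a family of marker congruences, indexed by the infinite binary sequences, such that no hereditary congruence contains three members of the family. Consequently, there are exactly $2^{\aleph_0}$ maximal hereditary congruences. All of them except $\EqS$ and $\EqCoS$ preserve neither the first nor the last letter.
\end{Theorem}

\begin{proof}
Enumerate by $j \in \N$ the triples $(s_{j,0}, s_{j,1}, s_{j,2})$ of distinct binary strings of equal length. For an infinite binary sequence $\xi$, let $e_\xi(j) := e$ if $s_{j,e}$ is a prefix of $\xi$, and $e_\xi(j) := 0$ if none of the three strings is. Set
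\[
T_\xi := \{(j, e_\xi(j)) : j \in \N\}.
\]
Three distinct sequences have distinct prefixes of some common length. So there is a $j$ at which their functions $e_\xi$ take the three values $0, 1, 2$. By Lemma~\ref{lem:three}, no hereditary congruence contains the three corresponding congruences $\equiv_{T_\xi}$.

By Theorem~\ref{thm:marker} and Lemma~\ref{lem:zorn}, each $\equiv_{T_\xi}$ is contained in a maximal hereditary congruence, and each of these serves for at most two sequences. So there are at least $2^{\aleph_0}$ of them. There are no more, because they are relations on a countable set. Finally, a maximal hereditary congruence that preserves the last (resp. first) letter is contained in $\EqS$ (resp. $\EqCoS$), hence equal to it.
\end{proof}

Call \emph{criterion} any map $f$ defined on permutations such that every plactic-like congruence preserving $f$ is self-dual. The last letter is a criterion. By Theorem~\ref{thm:pivot}, so is the data appearing in (R1), (R2) and (R3), for any pivot rule.

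\begin{Corollary} \label{cor:statistics}
For any set of fewer than $2^{\aleph_0}$ criteria, there is a self-dual marker congruence that preserves none of them.
\end{Corollary}

\begin{proof}
If three of the congruences $\equiv_{T_\xi}$ preserved a criterion $f$, the transitive closure of their union would preserve $f$, and would thus be hereditary. By Theorem~\ref{thm:continuum}, each criterion is therefore preserved by $\equiv_{T_\xi}$ for at most two sequences $\xi$.
\end{proof}

\begin{Remark}
We do not give a combinatorial characterization of the self-duality of a single congruence. Corollary~\ref{cor:statistics} rules out one by countably many criteria, but not one of another form. Likewise, Theorem~\ref{thm:baxter} concerns heredity. It leaves open whether a noncommutative plactic-like congruence that contains $\EqB$ and preserves neither the first nor the last letter can itself be self-dual.
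\end{Remark}

\end{document}
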